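\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\STAB}{STAB}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}

\title{Quasi-kernels in perfect graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quasi-kernel of a digraph is an independent set that every vertex can reach in at most two steps. Erd\H{o}s and Sz\'ekely conjectured in 1976 that a sink-free digraph on $n$ vertices always has a quasi-kernel with at most $n/2$ vertices. When the underlying graph is split, Langlois, Meunier, Rizzi, Vialette, and Zhou obtained the bound $2n/3$, which Nguyen, Scott, and Seymour lowered to $n/2$.

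This paper proves the conjecture for all digraphs whose underlying graph is perfect. The proof uses Brouwer's fixed-point theorem, and it also establishes Spiro's ``large quasi-kernel conjecture'' for these digraphs. For sink-free split digraphs, the bound is further improved to $\lfloor (n+3)/2-\sqrt n\rfloor$, which is best possible for every $n\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a digraph. A \emph{kernel} of $D$ is an independent set containing an outneighbor of each vertex outside it. A \emph{quasi-kernel} is an independent set that can be reached from each vertex by a directed path with at most two arcs. Kernels may fail to exist, as the directed triangle shows, whereas Chv\'atal and Lov\'asz~\cite{CL} proved that quasi-kernels always exist. The central question about their size was raised by Erd\H{o}s and Sz\'ekely in 1976; see~\cite{ES} and the survey~\cite{survey}.

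\begin{conjecture}[``Small quasi-kernel conjecture'']\label{conj:small}
If a digraph $D$ has no sink, then one of its quasi-kernels has at most $\frac12|V(D)|$ vertices.
\end{conjecture}

For general sink-free digraphs on $n$ vertices, the best bound we know of is $n-\Omega(n^{4/5})$. It is due to Wang and Chen~\cite{WC}, following work of Rutschmann~\cite{Rut} and Spiro~\cite{Spiro,Spiro2}. The conjecture holds for several classes, among them semicomplete multipartite, quasi-transitive, and locally semicomplete digraphs~\cite{HH}, digraphs with a kernel~\cite{Hulst}, and orientations of $4$-colorable graphs~\cite{KLS}.

Split digraphs, whose vertices can be partitioned into a clique and an independent set, have been an important test case. Ai, Gerke, Gutin, Yeo, and Zhou~\cite{AGGYZ} proved the sharp bound $\frac12(n+3)-\sqrt n$ in the \emph{one-way} case, where no arc enters the independent part. Without this restriction, Langlois, Meunier, Rizzi, Vialette, and Zhou~\cite{LMRVZ} proved the bound $2n/3$. Nguyen, Scott, and Seymour~\cite{NSS} then reached $n/2$ for orientations of split graphs. For oriented graphs that can be partitioned into a tournament and an acyclic set, the bound $2n/3$ was obtained in~\cite{AHLTX}, and recently $n/2$ by Ai, Gutin, Liu, and Meng~\cite{AGLM}.

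Split graphs are perfect. Our main result is that perfection alone suffices.

\begin{theorem}\label{thm:perfect}
Let $D$ be a sink-free biorientation of a perfect graph. Then $D$ has a quasi-kernel of size at most $\frac12|V(D)|$.
\end{theorem}

Disjoint unions of directed $4$-cycles attain this bound. The theorem contains the split, semicomplete multipartite, and quasi-transitive cases of Conjecture~\ref{conj:small}. To our knowledge, it is new already for arbitrary orientations of chordal graphs or of comparability graphs.

We derive it in Section~\ref{sec:perfect} from the next statement, in which sinks are allowed.

\begin{theorem}\label{thm:random}
Let $D$ be a biorientation of a perfect graph. Then there is a random quasi-kernel $Q$ of $D$ such that every vertex $v$ satisfies
\[
\Prob\bigl(v\text{ has an outneighbor in }Q\bigr)+\tfrac12\,\Prob(v\in Q)\geq\tfrac12\,.
\]
\end{theorem}

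Spiro's ``large quasi-kernel conjecture''~\cite{Spiro} asks, in every digraph, for a quasi-kernel that at least half of the vertices reach in at most one step. By averaging over the vertices, Theorem~\ref{thm:random} proves this conjecture for biorientations of perfect graphs, together with its weighted form~\cite{NSS} and its sharp form~\cite{ALP}. Nguyen, Scott, and Seymour had proved the weighted form for oriented graphs that can be partitioned into a tournament and an acyclic set. The passage from Theorem~\ref{thm:random} to Theorem~\ref{thm:perfect} is a case of the transfer theorem of~\cite{AGLM}, so the new ingredient is Theorem~\ref{thm:random}.

For split digraphs themselves, $n/2$ is not the exact answer. We show in Section~\ref{sec:split} that the bound of~\cite{AGGYZ} holds without the one-way assumption.

\begin{theorem}\label{thm:split}
Let $D$ be a sink-free split digraph on $n$ vertices. Then $D$ has a quasi-kernel of size at most
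\[
\left\lfloor\frac{n+3}{2}-\sqrt n\right\rfloor .
\]
This bound is best possible for every $n\geq2$.
\end{theorem}

\subsection*{Notation and terminology}

Digraphs are finite, nonempty, and loopless, and they may contain opposite arcs. We write $u\to v$ when $(u,v)$ is an arc. A digraph is a \emph{biorientation} of its underlying undirected graph. Adjacency, cliques, and independent sets refer to that graph. For a split digraph $D$, we fix a partition of $V(D)$ into a clique $K(D)$ and an independent set $I(D)$.

For $X\subseteq V(D)$, the sets $N^-(X)$, $N^+(X)$, and $N(X)$ consist of the vertices outside $X$ having respectively an outneighbor, an inneighbor, and a neighbor in $X$. We put $N^-[X]\coloneqq X\cup N^-(X)$ and $N^+[X]\coloneqq X\cup N^+(X)$, and we identify a vertex with its singleton. The set $X$ \emph{covers} a vertex $v$ if there is a directed path of length at most two from $v$ to $X$. It covers a set if it covers all its elements. The minimum size of a quasi-kernel of $D$ is denoted by $q(D)$. For a vector $x$ indexed by vertices, $x(X)$ stands for $\sum_{v\in X}x_v$.

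\section{Perfect graphs}\label{sec:perfect}

\subsection{Random quasi-kernels}

The stable set polytope $\STAB(G)$ of a graph $G$ is the convex hull of the incidence vectors of its independent sets. We use perfection only through the following classical fact~\cite{Chv}: if $G$ is perfect, then
\begin{equation}\label{eq:stab}
\STAB(G)=\bigl\{x\in\mathbb R_{\geq0}^{V(G)}\colon x(C)\leq1\text{ for every clique }C\bigr\}\,.
\end{equation}
The idea of combining~\eqref{eq:stab} with a fixed-point principle comes from kernel theory. It appears in the proofs by Aharoni and Holzman~\cite{AH} and by Kir\'aly and Pap~\cite{KP} of the Boros--Gurvich theorem on kernels in perfect graphs~\cite{BG}.

Let $\mu$ be a probability distribution on the independent sets of a digraph $D$, and let $X$ be drawn according to $\mu$. The \emph{marginal vector} $x$ of $\mu$ is given by $x_v\coloneqq\Prob(v\in X)$. We say that $\mu$ \emph{satisfies} a vertex $v$ if
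\begin{enumerate}
\item[(a)] $X$ covers $v$ with probability one, and
\item[(b)] $\Prob(v\in N^-(X))+\frac12\Prob(v\in X)\geq\frac12$.
\end{enumerate}
Theorem~\ref{thm:random} asks for a distribution satisfying all vertices. The first lemma provides one satisfied vertex. Its proof is a weighted version of Landau's argument for tournaments~\cite{Landau}.

\begin{lemma}\label{lem:clique}
Let $\mu$ have marginal vector $x$, and let $C$ be a clique with $x(C)=1$. Then $\mu$ satisfies some vertex $v\in C$ with $x_v>0$.
\end{lemma}

\begin{proof}
After discarding vertices from $C$, we may assume that $x$ is positive on $C$. With probability one, $X$ contains exactly one vertex of $C$. For $u\in C$, set
\[
d(u)\coloneqq x\bigl(N^+(u)\cap C\bigr)+\tfrac12x_u\,,
\]
and let $v\in C$ maximize $d$. Any two vertices of $C$ are joined by an arc, so
\[
d(v)\geq\sum_{u\in C}x_ud(u)\geq\tfrac12\,x(C)^2=\tfrac12\,.
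\]
The events ``$u\in X$'' with $u\in N^+(v)\cap C$ are disjoint, and each implies $v\in N^-(X)$. This gives~(b).

Suppose that some $u\in C$ does not cover $v$. Then no vertex of $N^+[v]\cap C$ equals $u$ or has an arc to $u$. Hence $N^+[v]\cap C\subseteq N^+(u)$, and $d(u)\geq x(N^+(v)\cap C)+x_v>d(v)$, a contradiction. Every vertex of $C$ therefore covers $v$, which gives~(a).
\end{proof}

The second lemma passes from one satisfied vertex to all of them.

\begin{lemma}\label{lem:brouwer}
Let $D$ be a biorientation of a graph $G$ with
\[
\STAB(G)=\bigl\{x\in\mathbb R_{\geq0}^{V(D)}\colon x(C)\leq b_C\text{ for every }C\in\mathcal C\bigr\}\,,
\]
where $\mathcal C$ is a family of vertex sets and the numbers $b_C$ are positive. Assume that every distribution whose marginal vector $x$ has $x(C)=b_C$ for some $C\in\mathcal C$ satisfies a vertex $v$ with $x_v>0$. Then some distribution satisfies all vertices of $D$.
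\end{lemma}

\begin{proof}
Write $P\coloneqq\STAB(G)$ and triangulate $P$. For each vertex $z$ of the triangulation, choose a distribution $\mu_z$ with marginal vector $z$, and extend this choice affinely on each simplex. We obtain a continuous map $x\mapsto\mu_x$ on $P$ such that $\mu_x$ has marginal vector $x$. With $X$ drawn according to $\mu_x$, define
\[
\varphi_v(x)\coloneqq\Prob(X\text{ does not cover }v)+\max\Bigl\{0,\ \tfrac12-\Prob(v\in N^-(X))-\tfrac12x_v\Bigr\}\,.
\]
The map $\varphi\colon P\to\mathbb R_{\geq0}^{V(D)}$ is continuous, and $\varphi_v(x)=0$ if and only if $\mu_x$ satisfies $v$.

Suppose that $\varphi(x)\neq0$ for all $x\in P$. Since $P$ is bounded, every vertex lies in a member of $\mathcal C$. Thus $\lambda(x)\coloneqq\max_{C\in\mathcal C}\frac1{b_C}\sum_{v\in C}\varphi_v(x)$ is positive, and $x\mapsto\varphi(x)/\lambda(x)$ is a continuous map from $P$ to itself. By Brouwer's theorem, there is an $x\in P$ with
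\[
x=\varphi(x)/\lambda(x)\,.
\]
A set $C$ attaining the maximum in $\lambda(x)$ has $x(C)=b_C$. By assumption, $\mu_x$ then satisfies a vertex $v$ with $x_v>0$. But $\varphi_v(x)=\lambda(x)x_v>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
By~\eqref{eq:stab} and Lemma~\ref{lem:clique}, we can apply Lemma~\ref{lem:brouwer} to the family of cliques, with $b_C=1$. Let $Q$ be drawn according to the resulting distribution. By~(a), it is a quasi-kernel with probability one, and~(b) is the required inequality.
\end{proof}

\subsection{A $1/2$-bound in the sink-free case}

The next proposition follows from the transfer theorem of Ai, Gutin, Liu, and Meng~\cite{AGLM}. To keep the paper self-contained, we include a short proof. Like theirs, it prunes a quasi-kernel and counts along a matching.

\begin{proposition}[\cite{AGLM}]\label{prop:transfer}
Let $D$ be a sink-free digraph with a random quasi-kernel $Q$ such that $\Prob(v\in N^-[Q])\geq\frac12$ for every vertex $v$. Then $q(D)\leq\frac12|V(D)|$.
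\end{proposition}

\begin{proof}
Choose an independent set $I$, possibly empty, maximizing $|I|-|N(I)|$. Put $H\coloneqq N(I)$ and $R\coloneqq V(D)\setminus(I\cup H)$. If $J\subseteq R$ is independent, then comparing $I$ with $I\cup J$ gives $|J|\leq|N(J)\cap R|$, and so $|J|\leq\frac12|R|$. If $Y\subseteq H$, then comparing $I$ with $I\setminus N(Y)$ gives $|N(Y)\cap I|\geq|Y|$. By Hall's theorem, the underlying graph has a matching of $H$ into $I$. Let $U$ be the set of unmatched vertices of $I$, and let $m(z)\in H$ be the partner of $z\in I\setminus U$. We have $|V(D)|=|R|+2|H|+|U|$.

Every vertex of $U$ has an outneighbor. By averaging, we can thus fix a quasi-kernel $Q$ such that at most $\frac12|U|$ vertices of $U$ have no outneighbor in $N^-[Q]$. Let $Q'\subseteq Q$ be inclusionwise minimal among the quasi-kernels with $N^-(Q')=N^-(Q)$. Let $A$ be the set of those $y\in Q'\cap I$ for which some vertex $p(y)$ has $y$ as its only outneighbor in $Q'$, and let $Z\coloneqq(Q'\cap I)\setminus A$.

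For $z\in Z$, we have $N^-(Q'\setminus\{z\})=N^-(Q)$, so $Q'\setminus\{z\}$ covers all vertices other than $z$. By minimality, it does not cover $z$. Since $Q$ is independent, it follows that $z$ has no outneighbor in $N^-[Q]$. In particular, $|Z\cap U|\leq\frac12|U|$.

The maps $p$ on $A$ and $m$ on $Z\setminus U$ are injective, with values in $H\setminus Q'$. Their images are disjoint. Indeed, if $p(y)=m(z)$, then this vertex is adjacent to $z$ and lies in $N^-(Q)$, so it is an inneighbor of $z$, contrary to the definition of $p(y)$. Hence $|A|+|Z\setminus U|+|Q'\cap H|\leq|H|$, and
\[
|Q'|\leq|Q'\cap R|+|H|+|Z\cap U|\leq\tfrac12|R|+|H|+\tfrac12|U|=\tfrac12|V(D)|\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
Apply Proposition~\ref{prop:transfer} to the random quasi-kernel given by Theorem~\ref{thm:random}.
\end{proof}

\subsection{Sinks and odd holes: two extensions}

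Let $S(D)$ be the set of sinks of $D$. Langlois et al.~\cite{LMRVZ} proved that if Conjecture~\ref{conj:small} holds in a class closed under taking induced subdigraphs, then every member $D$ of the class has $q(D)\leq\frac12(|V(D)|+|S(D)|-|N^-(S(D))|)$. This inequality was conjectured for all digraphs in~\cite{KLS}. Theorem~\ref{thm:perfect} therefore has the following consequence.

\begin{corollary}
If $D$ is a biorientation of a perfect graph, then
\[
q(D)\leq\tfrac12\bigl(|V(D)|+|S(D)|-|N^-(S(D))|\bigr)\,.
\]
\end{corollary}

The method also applies to some imperfect graphs. An \emph{odd hole} is the vertex set of an induced cycle of odd length at least five. A graph $G$ is \emph{$h$-perfect} if $\STAB(G)$ is described by the inequalities in~\eqref{eq:stab} together with $x(C)\leq\frac12(|C|-1)$ for every odd hole $C$. This class contains the perfect graphs and is closed under taking induced subgraphs.

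\begin{theorem}
Theorems~\ref{thm:perfect} and~\ref{thm:random} remain true for digraphs in which every strongly connected component is a biorientation of an $h$-perfect graph.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:transfer}, it suffices to extend Theorem~\ref{thm:random}. Assume first that the whole underlying graph is $h$-perfect. In view of Lemmas~\ref{lem:clique} and~\ref{lem:brouwer}, we only have to consider a distribution with $x(C)=k$ for an odd hole $C$ of size $2k+1$, and to find a satisfied vertex $v$ with $x_v>0$.

With probability one, $|X\cap C|=k$. Then exactly one edge of the hole has no end in $X$, and this edge determines $X\cap C$. If some edge $uv$ of the hole has $x_u+x_v=1$, we apply Lemma~\ref{lem:clique}. Otherwise, all $2k+1$ possible values of $X\cap C$ have positive probability, so $x$ is positive on $C$. If a vertex of $C$ has two outneighbors in $C$, then it lies in $N^-[X]$ with probability one and is satisfied. If there is no such vertex, then $D[C]$ is a directed cycle. In that case, with probability one, $X$ covers $C$ and $|N^-(X)\cap C|\geq k$. The left-hand sides of~(b) then sum over $C$ to at least $\frac32k\geq\frac12|C|$, so some vertex of $C$ is satisfied.

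In general, order the strongly connected components $D_1,\ldots,D_\ell$ so that no arc goes from $D_i$ to $D_j$ when $i<j$. Given $Q_1,\ldots,Q_{i-1}$, use the first part to draw a quasi-kernel $Q_i$ of $D_i-N^-(Q_1\cup\dots\cup Q_{i-1})$, with $Q_i=\varnothing$ if no vertex is left. The union of the $Q_i$ is a quasi-kernel of $D$. For a vertex of $D_i$, inequality~(b) holds conditionally on $Q_1,\ldots,Q_{i-1}$, and hence unconditionally.
\end{proof}

\section{Split graphs}\label{sec:split}

This section is devoted to Theorem~\ref{thm:split}. We write
\[
h(n)\coloneqq\frac{n+3}{2}-\sqrt n\qquad\text{and}\qquad\beta(n)\coloneqq\lfloor h(n)\rfloor\,.
\]
For $M\geq0$, $k\geq1$, and $n=M+k$, we have
\begin{equation}\label{eq:amgm}
1+\frac{M(k-1)}{2k}=\frac12\Bigl(n+3-k-\frac nk\Bigr)\leq h(M+k)\,.
\end{equation}

\subsection{Optimality of the bound}

Regular tournaments with pendant vertices are the known extremal examples~\cite{AGGYZ,LMRVZ}. Spreading the pendant vertices evenly gives an example of every order.

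\begin{proposition}\label{prop:lower}
For every $n\geq2$, there is a sink-free split digraph $D$ on $n$ vertices with $q(D)\geq\beta(n)$.
\end{proposition}

\begin{proof}
If $n\leq5$, then $\beta(n)=1$ and the complete digraph is an example. Assume that $n\geq6$, and put $j\coloneqq n+3-2\beta(n)$, so that $2\sqrt n\leq j\leq n+1$. Choose an odd integer $k=2p+1$ with $|k-j/2|\leq1$. Then $3\leq k\leq n$ and $k(j-k)\geq j^2/4-1\geq n-1$. Since $k(j-k)$ has the parity of $n$, we get $k(j-k)\geq n$, that is, $k+n/k\leq j$.

Take the tournament on $y_0,\ldots,y_{k-1}$ in which $y_i$ has outneighbors $y_{i+1},\ldots,y_{i+p}$, with indices modulo $k$. Let $M\coloneqq n-k$. For each $i$, add $\lfloor(i+1)M/k\rfloor-\lfloor iM/k\rfloor$ new vertices, each incident only with an arc to $y_i$. A quasi-kernel must contain exactly one $y_i$, and then all new vertices attached to $y_{i+1},\ldots,y_{i+p}$. Its size is therefore at least
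\[
1+\Bigl\lfloor\frac{pM}{k}\Bigr\rfloor=\Bigl\lfloor\frac12\Bigl(n+3-k-\frac nk\Bigr)\Bigr\rfloor\geq\frac{n+3-j}{2}=\beta(n)\,.\qedhere
\]
\end{proof}

\subsection{The upper bound}

We need two lemmas. The first one is numerical.

\begin{lemma}\label{lem:num}
The function $h$ is nondecreasing on $[1,\infty)$ and satisfies $h(n)\geq\max\{1,n/3\}$ there. Moreover, $\beta(n+3)\geq\beta(n)+1$ for every integer $n\geq3$.
\end{lemma}

\begin{proof}
The first sentence follows from $h(n)=1+\frac12(\sqrt n-1)^2=\frac n3+\frac16(\sqrt n-3)^2$. If $n\geq9$, then $\sqrt{n+3}-\sqrt n\leq\frac12$, and so $h(n+3)\geq h(n)+1$. If $3\leq n\leq8$, then $\beta(n)=\lfloor n/3\rfloor$ because $h(5)<2$ and $h(8)<3$, while $\beta(n+3)\geq\lfloor n/3\rfloor+1$.
\end{proof}

The second one shows that it is essentially enough to cover the independent part.

\begin{lemma}\label{lem:complete}
Let $D$ be a split digraph, and let $J$ be an independent set covering $I(D)$. Then $q(D)\leq|J\cap I(D)|+1$. If $J$ does not cover a vertex $y$, then $q(D)\leq|(J\cap I(D))\setminus N^-(y)|+1$.
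\end{lemma}

\begin{proof}
Write $I=I(D)$ and $K=K(D)$. We use induction on $|K\setminus N^-[J]|$. If $J$ is a quasi-kernel, we are done since $|J\cap K|\leq1$. Otherwise, let $y$ be any vertex not covered by $J$. Then $y\in K\setminus N^-[J]$, and $y$ has no outneighbor in $N^-[J]$. Hence $K\cap N^-[J]\subseteq N^-(y)$, and the set
\[
J'\coloneqq\{y\}\cup\bigl((J\cap I)\setminus N^-(y)\bigr)
\]
is independent. It clearly covers $J\cap I$. Each vertex of $I\setminus J$ has an outneighbor in $K\cap N^-[J]$, and so is covered by $y$. Thus $J'$ covers $I$. Since $K\cap N^-[J']$ strictly contains $K\cap N^-[J]$, induction gives $q(D)\leq|J'\cap I|+1$, which proves both assertions.
\end{proof}

The proof below starts with a grouping of the independent part adapted from Nguyen, Scott, and Seymour~\cite{NSS}: the vertex $\pi(u)$ is a variant of what they call a ``problem'' for $u$. We then minimize the number of groups, merge them into a single auxiliary vertex, and apply the weighted averaging that Langlois et al.~\cite{LMRVZ} used in the one-way case.

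\begin{proof}[Proof of Theorem~\ref{thm:split}]
By Proposition~\ref{prop:lower}, it remains to prove that $q\coloneqq q(D)$ is at most $h(n)$. Let $I=I(D)$ and $K=K(D)$. If $I=\varnothing$, then Lemma~\ref{lem:complete} gives $q\leq1$, so assume that $I\neq\varnothing$. For each $t\in I$, fix an outneighbor $f(t)\in K$.

Call a vertex $u\in K$ \emph{good} if it covers all its neighbors in $I$, and \emph{bad} otherwise. For each bad $u$, fix a neighbor $\pi(u)\in I$ that $u$ does not cover. An outneighbor of $\pi(u)$ lies in $K$, differs from $u$, and has no arc to $u$. Therefore
\begin{equation}\label{eq:pi}
u\to\pi(u)\qquad\text{and}\qquad N^+(\pi(u))\subseteq N^+(u)\,.
\end{equation}
Let $B$ be the set of those $t\in I$ for which $f(t)$ is bad, and put $g(t)\coloneqq\pi(f(t))$ for $t\in B$. Note that $g(t)\neq t$, since $f(t)$ covers $t$.

Call a set $S\subseteq g(B)$ \emph{admissible} if it contains $t$ or $g(t)$ for every $t\in B$. The set $g(B)$ is admissible. Fix an admissible set $S$ of minimum size $\sigma$. The sets
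\[
C_r\coloneqq\{t\in B\setminus S\colon g(t)=r\}\qquad(r\in S)
\]
are disjoint and have union $B\setminus S$. By~\eqref{eq:pi},
\begin{equation}\label{eq:group}
\{r\}\cup C_r\text{ is covered by }r\text{, and also by each outneighbor of }r\,.
\end{equation}
Define
\[
\begin{array}{lll}
S_0\coloneqq\{r\in S\colon C_r=\varnothing\}\,,\quad & a\coloneqq\sum_{r\in S\setminus S_0}(|C_r|-1)\,,\quad & L\coloneqq I\setminus(B\cup S)\,,\\[1ex]
T\coloneqq f(L)\,, & k\coloneqq|T|\,, & M\coloneqq|L|+a\,.
\end{array}
\]
The vertices of $T$ are good, $M\geq k$, and $|I|=2\sigma-|S_0|+M$.

\begin{claim}\label{cl:count}
Every $r\in S_0$ belongs to $B$, has $g(r)\notin S$, and equals $g(t)$ for some $t\in S\cap B$. Moreover, $n\geq3\sigma+M+k$. If equality holds, then $K=f(B)\cup T$ and $|g(B)|=\sigma+|S_0|$.
\end{claim}

\begin{proof}
Let $r\in S_0$. Since $r\in g(B)$ and $C_r=\varnothing$, we have $r=g(t)$ for some $t\in S\cap B$. The set $S\setminus\{r\}$ is not admissible, and as $C_r=\varnothing$, the condition can fail only at $r$ itself. So $r\in B$ and $g(r)\notin S$.

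If distinct $r,r'\in S_0$ had $g(r)=g(r')$, then $(S\setminus\{r,r'\})\cup\{g(r)\}$ would be a smaller admissible set. Hence $|f(B)|\geq|g(B)|\geq\sigma+|S_0|$. The sets $f(B)$ and $T$ are disjoint, so $|K|\geq\sigma+|S_0|+k$. Adding $|I|$ gives the inequality and the conditions for equality.
\end{proof}

Build a biorientation $D^*$ of a clique by adding to $D[T]$ a new vertex $*$, with $v\to *$ for $v\in T\cap N^-(S)$ and $*\to v$ for $v\in T\setminus N^-(S)$. Give each $v\in T$ the weight $w_v\coloneqq|\{t\in L\colon f(t)=v\}|$, and put $w_*\coloneqq a$. The total weight is $M$. For a vertex $z$ of $D^*$, let $c(z)$ be the total weight outside its closed inneighborhood in $D^*$. Each pair of distinct vertices contributes at most once to the left-hand side below, and so
\begin{equation}\label{eq:avg}
\sum_{z\in V(D^*)}w_zc(z)\leq\frac12\Bigl(M^2-a^2-\sum_{v\in T}w_v^2\Bigr)\,.
\end{equation}

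\begin{claim}\label{cl:cost}
We have $q\leq\sigma+1+c(z)$ for every $z\in V(D^*)$. If $K=f(I)$, then also $q\leq\sigma+c(*)$.
\end{claim}

\begin{proof}
Let $v\in T$. Start with $v$ and its nonneighbors in $S$, and add all vertices of $I$ that this set does not cover. The resulting set $J$ covers $I$. Since $v$ is good, $J$ contains no neighbor of $v$, and so it is independent.

Let $r\in S$. By~\eqref{eq:group}, the set $\{r\}\cup C_r$ contributes one vertex to $J$ if $r$ is not adjacent to $v$, and none if $r\to v$. If $v\to r$, it contributes at most $|C_r|$ vertices. In total, these sets contribute at most $\sigma$ vertices if $v\notin N^-(S)$, and at most $\sigma+a$ otherwise. The set $L$ contributes at most $w(T\setminus N^-[v])$ vertices. Thus $|J\cap I|\leq\sigma+c(v)$, and Lemma~\ref{lem:complete} applies.

For $z=*$, take $J\coloneqq S\cup\{t\in L\colon f(t)\notin N^-(S)\}$, of size $\sigma+c(*)$. Every $t\in I\setminus J$ has $f(t)\in N^-(S)$. So $J$ covers $I$, and $q\leq|J|+1$. Suppose that $K=f(I)$. If $J$ is a quasi-kernel, then $q\leq|J|$. Otherwise, some vertex $y=f(t)$ is not covered by $J$. Then $t\in J\cap N^-(y)$, and the second part of Lemma~\ref{lem:complete} again gives $q\leq|J|$.
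\end{proof}

We distinguish five cases. The last two are needed only to make the bound exact for small $n$.

\medskip\noindent\emph{Case 1: $\sigma=0$.}
Here $B=\varnothing$, $a=0$, and $L=I$, so $k\geq1$. Claim~\ref{cl:cost}, inequality~\eqref{eq:avg}, and the Cauchy--Schwarz inequality give $q\leq1+\frac{M(k-1)}{2k}$. By~\eqref{eq:amgm}, we get $q\leq h(M+k)\leq h(n)$.

\medskip
From now on, we assume that $\sigma\geq1$.

\medskip\noindent\emph{Case 2: $k\geq1$ and $n>3\sigma+M+k$.}
The same argument with $k+1$ weights gives $q-\sigma\leq1+\frac{Mk}{2(k+1)}\leq h(M+k+1)$. Since $M+k+1\geq3$, Lemma~\ref{lem:num} yields
\[
q\leq\sigma+\beta(M+k+1)\leq\beta(3\sigma+M+k+1)\leq\beta(n)\,.
\]

\medskip\noindent\emph{Case 3: $k\geq1$, $n=3\sigma+M+k$, and $M\geq2$.}
By Claim~\ref{cl:count}, we have $K=f(I)$. Both parts of Claim~\ref{cl:cost}, together with~\eqref{eq:avg} and the Cauchy--Schwarz inequality, give
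\[
(q-\sigma)M\leq M-a+\sum_{z}w_zc(z)\leq\frac12\Bigl((M+1)^2-(a+1)^2-\sum_{v\in T}w_v^2\Bigr)\leq\frac{k(M+1)^2}{2(k+1)}\,.
\]
Hence
\[
2(k+1)(q-\sigma)\leq k(M+2)+\frac kM\,.
\]
If $M>k$, the term $k/M$ can be dropped because the other terms are integers. Then~\eqref{eq:amgm} gives $q-\sigma+1\leq h(M+k+3)$, and Lemma~\ref{lem:num} gives $q\leq\sigma-1+\beta(M+k+3)\leq\beta(n)$. If $M=k$, then $k\geq2$ and $q-\sigma\leq\lfloor(k+1)/2\rfloor\leq2k/3$, so that $q\leq n/3\leq h(n)$.

\medskip\noindent\emph{Case 4: $k=M=1$ and $n=3\sigma+2$.}
We show that $q\leq\sigma$, which suffices since $\sigma\leq n/3$. We have $a=0$, $L=\{t_0\}$, and $T=\{v\}$ with $v=f(t_0)$. By Claim~\ref{cl:count}, $K=f(B)\cup\{v\}$. If $v\in N^-(S)$, then $c(*)=0$ and Claim~\ref{cl:cost} concludes. Assume that $v\notin N^-(S)$. By Lemma~\ref{lem:complete}, it is enough to find an independent set that covers $I$ and has fewer than $\sigma$ vertices in $I$. If $v$ has an inneighbor in $S$, then $\{v\}\cup(S\setminus N^-(v))$ is such a set, by~\eqref{eq:group}. We may thus assume that $v$ has no neighbor in $S$, and then $S\subseteq B$.

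Some $r\in S$ has $g(r)\in S$. If $S_0\neq\varnothing$, this is stated in Claim~\ref{cl:count}; if $S_0=\varnothing$, the same claim gives $g(B)=S$. Such an $r$ is not in $S_0$, so $C_r$ consists of a single vertex $t$. Put $u\coloneqq f(t)$ and $S'\coloneqq S\setminus\{r\}$. Then $r=\pi(u)$, and $r$ is covered by $g(r)\in S'$.

If $u$ has an outneighbor in $S'\cup\{v\}$, then $S'\cup\{v\}$ covers $I$ and is the desired set. Otherwise, $v\to u$ and the set $J\coloneqq\{u\}\cup(S'\setminus N^-(u))$ is independent. It contains $g(r)$: if $g(r)\to u$, then $f(r)\to u$ by~\eqref{eq:pi}, and $u$ would cover $r=\pi(u)$. So $J$ covers $r$. It also covers $t$ and $t_0$ through $u$, and the rest of $I$ by~\eqref{eq:group}. Hence $J$ is the desired set.

\medskip\noindent\emph{Case 5: $k=0$.}
Here $L=\varnothing$, the set $S$ covers $I$, and $q\leq\sigma+1$. If $n\geq3\sigma+3$, then $q\leq n/3\leq h(n)$. Assume that $n\leq3\sigma+2$. Since $n\geq3\sigma$, it again suffices to prove that $q\leq\sigma$. We may assume that $S$ fails to cover some $y\in K$. Then $y\notin N^-(S)$ and $N^-(S)\subseteq N^-(y)$, so $y$ covers $I\setminus S$. The vertex $y$ and the vertices of $S$ that it does not cover form an independent set covering $I$. By Lemma~\ref{lem:complete}, we are done unless $y$ covers no vertex of $S$.

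In that remaining situation, $f(S)$ is disjoint from $N^-(S)\cup\{y\}$. Thus no $t\in S\cap B$ has $g(t)\in S$. By Claim~\ref{cl:count}, $S_0=\varnothing$, and so $|I|\geq2\sigma$. Moreover, $|N^-(S)|\geq\sigma$ by~\eqref{eq:pi}, because every vertex of $S$ is a value of $\pi$. Therefore
\[
3\sigma+2\geq n\geq2\sigma+\sigma+1+|f(S)|\,,
\]
and $f(S)$ is a single vertex. This vertex covers $I$ by~\eqref{eq:group}, and Lemma~\ref{lem:complete} gives $q\leq1\leq\sigma$.
\end{proof}

\end{document}
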